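\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\BA}{{\mathbb A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fitt}{Fitt}
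\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Grinberg -- Kazhdan theorem for differential equations]{The Grinberg -- Kazhdan theorem for differential equations and optimal models of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Grinberg -- Kazhdan formal arc theorem to systems of algebraic ordinary differential equations in characteristic $0$. The extension holds under two conditions, which are automatic for equations of order $0$. We show that both are necessary in a birational sense.

For arcs on a variety of dimension $n\ge 2$ over any field, we also find the optimal bounds for the number of variables and equations of the finite-dimensional model.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Subject of the article}
Let $\gamma$ be a formal arc on a variety, not contained in the singular locus. Grinberg and Kazhdan \cite{GK} in characteristic $0$, and Drinfeld \cite{Dr} in general, proved that the formal neighborhood of $\gamma$ in the space of arcs has the form $Y_y\times D^\infty$. Here $Y_y$ is the formal neighborhood of a point on a scheme of finite type, and $D^\infty$ is an infinite-dimensional formal disk. We improve this theorem in two ways.

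An arc is a power series solution of a system of differential equations of order $0$. Our first result treats systems of any order. A non-degenerate solution can be viewed as a trajectory of a control system. If this trajectory is \emph{normal}, the decomposition holds with a Noetherian formal scheme in place of $Y_y$. If, moreover, a certain foliation is \emph{algebraic}, it holds in the original form. Non-degeneracy alone is not enough: for any trajectory without poles that violates one of the two conditions, the corresponding statement fails for a stably birational system.

Our second result says how small $Y$ can be made for arcs. Let $n$ be the dimension of the variety and $e$ the order of its Jacobian ideal along $\gamma$. The known bound for the embedding dimension of $Y_y$ is $2ne$, see \cite{CFD}. We replace it by $ne-1$ if $e\ne 0$ in the ground field and by $ne$ otherwise. This is optimal for every field, every $n\ge 2$ and every $e\ge 1$.

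\subsection{Structure of the article}
The theorems are formulated in \S\ref{s:results}, where we also discuss earlier work. In \S\ref{s:germs} we prove two general lemmas. The theorem on differential equations is proved in \S\ref{s:direct} and its converse in \S\ref{s:converse}. The optimal bounds are proved in \S\ref{s:arcs}, which depends only on \S\ref{s:germs}.

\section{Formulation of the results}\label{s:results}
\subsection{Conventions}
Fix a field $k$ and put $K=k((t))$. As in \cite{Dr}, we regard formal neighborhoods as functors on \emph{test-rings}, i.e., on local $k$-algebras $A$ with residue field $k$ and nilpotent maximal ideal $m$. For $0\le d\le\infty$ the disk $D^d$ is the functor $A\mapsto m^d$. Its ring of functions $\cO(D^d)$ is the completion at the origin of the polynomial ring in $d$ variables.

A \emph{germ} is a functor isomorphic to the zero set of a family of functions on $D^\infty$ vanishing at the origin. A germ is \emph{Noetherian} if it has the form $\Spf R$ with $R$ Noetherian; equivalently, if its tangent space is finite-dimensional. It is \emph{algebraic} if it is the formal neighborhood $Y_y$ of a $k$-point on a $k$-scheme $Y$ of finite type. A \emph{model} of a germ $\cN$ is a Noetherian germ $S$ such that $\cN\simeq S\times D^d$ for some $d\le\infty$.

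In \S\ref{ss:setting}--\ref{ss:examples}, \S\ref{s:direct} and \S\ref{s:converse} the field $k$ has characteristic $0$. Elsewhere it is arbitrary.

\subsection{Differential equations and control systems}\label{ss:setting}
\subsubsection{Systems and solutions}
Let $k[t]\{x_1,\dots,x_N\}$ be the ring of differential polynomials, with derivation $\partial=d/dt$. A \emph{system} $X$ is given by a differential ideal $\cI$ of this ring. Let $\gamma\in k[[t]]^N$ be a solution. Define the germ $\cL(X)_\gamma$ by letting $\cL(X)_\gamma(A)$ be the set of solutions in $A[[t]]^N$ congruent to $\gamma$ modulo $m$.

Let $\cO_{X,\gamma}$ be the localization of $k[t]\{x\}/\cI$ at the kernel of evaluation at $\gamma$. It comes with a homomorphism to $K$. Two pairs $(X,\gamma)$ are \emph{birational} if their rings $\cO_{X,\gamma}$ are isomorphic as differential $k[t]$-algebras, compatibly with the maps to $K$.

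\subsubsection{Control systems}
A \emph{control system} is a smooth connected affine variety $V$ with a function $t$ and vector fields $a,b_1,\dots,b_n$ such that $a(t)=1$ and $b_i(t)=0$. It stands for the equation $z'=a(z)+\sum u_ib_i(z)$, where $z(t)\in V$ and the \emph{controls} $u_i(t)$ are arbitrary. The corresponding differential $k[t]$-algebra is
\[
\cC=k[V][u_i^{(j)}\mid 1\le i\le n,\ j\ge 0],\qquad \partial f=a(f)+\sum u_ib_i(f)\ \text{ for } f\in k[V].
\]
A \emph{trajectory} with values in a differential $k[t]$-algebra $\Lambda$ is a homomorphism of differential $k[t]$-algebras $\cC\to\Lambda$.

\subsubsection{Non-degenerate solutions}\label{sss:nondeg}
We call $\gamma$ \emph{non-degenerate} if $\cO_{X,\gamma}$ is isomorphic to the localization of such an algebra $\cC$ at a prime ideal. We fix the isomorphism. Then $\gamma$ becomes a trajectory with values in $K$; let $z_\gamma\in V$ be the image of $\Spec K$.

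This holds under the usual assumption on separants. Suppose that, after localization, $\cI$ is generated as a differential ideal by $f_1,\dots,f_l$ of orders $s_1,\dots,s_l$. Suppose that the minor of the matrix $(\partial f_i/\partial x_j^{(s_i)})$ formed by the columns $j\le l$ is nonzero on $\gamma$. Put $s=\max s_i$. In the space with coordinates $t,x,x',\dots,x^{(s)}$, the equations $f_i^{(j)}=0$ with $s_i+j\le s$ define a smooth variety wherever the minor is nonzero. Take for $V$ the relevant component, and put $u_i=x_{l+i}^{(s+1)}$, $n=N-l$. The remaining equations $f_i^{(j)}=0$ express the higher derivatives of $x_1,\dots,x_l$ through the controls.

\subsubsection{The two conditions}
Let $\Theta_V$ be the module of vector fields on $V$. Let $\cF\subset\Theta_{V/\BA^1}$ be the smallest $k[V]$-submodule that contains all $b_i$ and is stable under $\ad a$ and all $\ad b_i$. It is spanned by iterated brackets, so it is closed under the bracket. Put $\cG=\cF\oplus k[V]\,a$; this is a foliation on $V$, possibly singular.

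For a trajectory with values in $\Lambda$, the module $\Lambda\otimes_{k[V]}\cF$ has a connection
\begin{equation}\label{e:nabla}
\nabla(g\otimes\xi)=\partial g\otimes\xi+g\otimes[a,\xi]+\sum_i gu_i\otimes[b_i,\xi].
\end{equation}

A trajectory with values in a field $F$ is \emph{normal} if the elements $\nabla^jb_i$, $j\ge 0$, span $F\otimes_{k[V]}\cF$. By Nakayama's lemma this is an open condition on the corresponding point of $\Spec\cC$. If $\cF=\Theta_{V/\BA^1}$, it is the classical condition that the linearized system be controllable.

The foliation $\cG$ is \emph{algebraic at} $z\in V$ if there are smooth morphisms of smooth varieties $p_1:U\to W$ and $p_2:U\to V$ such that $z\in p_2(U)$ and $dp_2$ maps $\Theta_{U/W}$ onto $p_2^*\cG$. This holds, for instance, if near $z$ the foliation is the relative tangent sheaf of a smooth morphism. In particular it holds if $\cF=\Theta_{V/\BA^1}$.

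\subsection{The theorems on differential equations}
\begin{thm}\label{t:direct}
Let $\gamma$ be a non-degenerate solution of a system $X$.

(i) If $\gamma$ is normal, then $\cL(X)_\gamma$ has a model $S$. More precisely, $\cL(X)_\gamma\simeq S\times D^\infty$ if $n\ge 1$, and $\cL(X)_\gamma\simeq S$ if $n=0$.

(ii) If, in addition, $\cG$ is algebraic at $z_\gamma$, then $S\simeq Y_y$ for a $k$-scheme $Y$ of finite type and a point $y\in Y(k)$.
\end{thm}

A \emph{modification} of $(X,\gamma)$ is a pair birational to one obtained from $(X,\gamma)$ by adjoining finitely many unknowns, subject to no equations, and giving them values in $k[[t]]$. This replaces $V$ by $V\times\BA^h$ and adds the coordinate vector fields of $\BA^h$ to the $b_i$. It affects neither of the two conditions.

\begin{thm}\label{t:converse}
Let $X$ be the system of equations for the trajectories of a control system, and let $\gamma$ be a trajectory with values in $k[[t]]$. There is a modification $(X',\gamma')$ of $(X,\gamma)$ with the following properties.

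(i) If $\cL(X')_{\gamma'}$ has a model, then $\gamma$ is normal.

(ii) If $\cL(X')_{\gamma'}$ has an algebraic model, then $\cG$ is algebraic at $z_\gamma$.
\end{thm}

\begin{cor}
In the situation of Theorem~\ref{t:converse}, the formal neighborhoods of all modifications of $(X,\gamma)$ have models if and only if $\gamma$ is normal. They all have algebraic models if and only if $\gamma$ is normal and $\cG$ is algebraic at $z_\gamma$. \qed
\end{cor}

\begin{rem}
Passing to a modification cannot be avoided, because $\cL(X)_\gamma$ itself is a disk in the situation of Theorem~\ref{t:converse}. That theorem does not cover trajectories with poles. They can be brought into its scope by moving the origin of time to a generic point, i.e., by extending scalars to $K$ and using the Taylor homomorphism $K\to K[[\tau]]$.
\end{rem}

\subsection{Examples}\label{ss:examples}
\begin{ex}
Let $X$ be given by equations of order $0$, and let $\gamma$ be an arc whose generic point lands in the smooth locus. Then \S\ref{sss:nondeg} applies with $s=0$, and the $b_i$ span $\Theta_{V/\BA^1}$. So both conditions hold, and Theorem~\ref{t:direct} gives the theorem of \cite{GK}.
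\end{ex}

\begin{ex}
Consider Hilbert's equation $y'=(x'')^2$, with coordinates $t,x,x',x'',y$ on $V$ and control $x'''$. Then $\cF=\Theta_{V/\BA^1}$ and
\[
b=\partial_{x''},\quad \nabla b=-\partial_{x'}-2x''\partial_y,\quad \nabla^2b=\partial_x-2x'''\partial_y,\quad \nabla^3b=-2x^{(4)}\partial_y .
\]
If $x^{(4)}\ne 0$ on $\gamma$, every modification has an algebraic model. If $x$ is a polynomial of degree $\le 3$, some modification has no model at all, although it is non-degenerate.
\end{ex}

\begin{ex}
For the equation $x'=x$ we have $\cF=0$, so every solution is normal. The foliation $\cG$ is nowhere algebraic, since the curves $x=ce^t$ with $c\neq 0$ are transcendental. So some modification has a model but no algebraic model.
\end{ex}

\subsection{The theorem on arcs}
Let now $X$ be a scheme of finite type over any field $k$, and let $\gamma\in X(k[[t]])$. Assume that $X$ is smooth of dimension $n\ge 1$ at the image of the generic point of $\Spec k[[t]]$. Let $e$ be the order along $\gamma$ of the Jacobian ideal $\Fitt_n\Omega^1_X$. Put
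\[
d(n,e)=ne-1\ \text{ if } e\ne 0 \text{ in } k,\qquad d(n,e)=ne\ \text{ otherwise}.
\]

\begin{thm}\label{t:arcs}
(i) One has $\cL(X)_\gamma\simeq Y_y\times D^\infty$, where $Y$ is of finite type and $Y_y$ is defined by $e$ equations in a disk of dimension at most $d(n,e)$.

(ii) For every $k$, every $n\ge 2$ and every $e\ge 1$ there is an arc on an integral hypersurface, with these invariants, no model of which can be presented with fewer than $d(n,e)$ variables or with fewer than $e$ equations.
\end{thm}

We do not claim optimality for $n=1$.

\subsection{Relation to earlier work}
The closest result on differential equations is due to Haiech \cite{Ha}. She proved that for a single equation in one unknown, the formal neighborhood of a solution not annihilating the separant is Noetherian. This is contained in the case $n=0$ of Theorem~\ref{t:direct}(i). Equations $f(y',y)=0$ were treated earlier in \cite{BS1}, and explicit equations in \cite{BH}. In other directions, the theorem of \cite{GK,Dr} was extended to formal schemes in \cite{BS2} and to arcs with arbitrary residue field in \cite{Ch}.

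Over a perfect field, Chiu, de Fernex and Docampo \cite{CFD} showed that Drinfeld's model, for a general projection, has embedding dimension $2ne$. They also proved the optimal bound $e$ for the embedding codimension.

Several ideas below are borrowed. Splitting off a smooth factor by means of flows goes back to Zariski and is used in \cite{GK}; for statements close to Lemma~\ref{l:split} see \cite{BS3,CH}. Lemma~\ref{l:retract} is the argument of Conrad and de Jong \cite{CJ}. Inverting underdetermined operators by differential operators is Gromov's method \cite[\S2.3.8]{Gr}. Lemma~\ref{l:generic} is an algebraic variant of theorems of Sontag \cite{So} and Coron \cite{Co}. Our notion of algebraic foliation imitates the bi-submersions of \cite{AS}. The cross-ratios in \S\ref{ss:modification} come from Whitney's example \cite{Wh}. The flow in \S\ref{ss:upper} is an instance of Tougeron's implicit function theorem \cite{To}; compare \cite{NM}.

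\section{Two lemmas on germs}\label{s:germs}
\subsection{Splitting off a disk}
For a vector space $E\simeq k^d$, $d\le\infty$, with the product topology, let $\hat E\simeq D^d$ be the corresponding disk. The tangent space $T\cN=\cN(k[\epsilon])$ of a germ is a space of this kind. Such spaces are dual to discrete ones. Hence continuous linear maps have closed image, closed subspaces have closed complements, and closed subspaces of finite codimension are open.

The implicit function theorem takes the following form. If $F:\cN\times\hat E\to\hat E'$ is a morphism whose partial differential $E\to E'$ is bijective, then $(x,v)\mapsto(x,F(x,v))$ is an isomorphism. This follows by induction on the nilpotency index of $m$.

\begin{lem}\label{l:split}
Let $\Phi:\cN\times\hat E\to\cN$ satisfy $\Phi(x,0)=x$, and let $T_0\subset T\cN$ be the image of $E$ under $d\Phi$. Let $\pi:\cN\to\hat T_0$ be a morphism whose differential is the identity on $T_0$. Then $\cN\simeq\pi^{-1}(0)\times\hat T_0$. In particular, if $T_0$ has finite codimension, then $\cN$ has a model.
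\end{lem}

\begin{proof}
Replacing $E$ by a complement to the kernel, we may assume that $E=T_0$. The map $(x,v)\mapsto(\Phi(x,v),v)$ is an automorphism of $\cN\times\hat E$. Indeed, on functions modulo any power of the maximal ideal it acts trivially on the graded pieces of the finite filtration by powers of the ideal $(v)$.

Hence the germ $\{(x,v)\mid\pi\Phi(x,v)=0\}$ is isomorphic to $\pi^{-1}(0)\times\hat E$. By the implicit function theorem it is also isomorphic to $\cN$. For the last assertion, embed $\cN$ in $D^\infty$ and take for $\pi$ a linear projection.
\end{proof}

\subsection{Retracts of algebraic germs}
We use the following approximation theorem \cite{CJ}, \cite[Tag 07XB]{St}. Let $R$ be a complete Noetherian local $k$-algebra with residue field $k$ and maximal ideal $\fm$. Let $\Spec R\to Y$ be a morphism to a $k$-scheme of finite type. Then there are a $Y$-scheme $Y'$ of finite type and a point $y'\in Y'(k)$ such that $R/\fm^2\simeq\cO_{Y',y'}/\fm_{y'}^2$ compatibly with the maps to $Y$, and $\gr R\simeq\gr\cO_{Y',y'}$.

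\begin{lem}\label{l:retract}
Let $S=\Spf R$ be a Noetherian germ. Suppose that there are morphisms $S\to Y_y\times D^d\to S$, with $Y$ of finite type and $d\le\infty$, whose composition is the identity on $TS$. Then $S$ is algebraic.
\end{lem}

\begin{proof}
The differential of the second morphism depends on finitely many coordinates of $D^d$. So we may assume that $d$ is finite, and then that $d=0$. Choose $(Y',y')$ as above. The composition $Y'_{y'}\to Y_y\to S$ is bijective on tangent spaces, so $R\to\hat\cO_{Y',y'}$ is surjective. The two rings have the same Hilbert function, so this map is an isomorphism.
\end{proof}

In particular, if one model of a germ is algebraic, then so is every model.

\section{Proof of Theorem~\ref{t:direct}}\label{s:direct}
\subsection{Linearization and flows}
Formula \eqref{e:nabla} also defines a connection on $\Lambda\otimes\Theta_{V/\BA^1}$. A $k[t]$-linear derivation $\delta:\cC\to\Lambda$ commuting with $\partial$ is determined by $\xi=\delta|_{k[V]}\in\Lambda\otimes\Theta_{V/\BA^1}$ and $v_i=\delta u_i$. The only condition on $(\xi,v)$ is the \emph{linearized equation}
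\begin{equation}\label{e:lin}
\nabla\xi=\sum v_ib_i .
\end{equation}
We produce its solutions by integration by parts:
\begin{equation}\label{e:parts}
g\,\nabla^jb=(-1)^jg^{(j)}b+\nabla\Big(\sum_{0\le i<j}(-1)^ig^{(i)}\nabla^{j-1-i}b\Big).
\end{equation}

Let $B$ be a test-ring or a complete Noetherian local $k$-algebra with residue field $k$. Put $\Gamma=B[[t]]$, and let $q\in\Gamma$ be a non-unit with nonzero image in $k[[t]]$. Give $\Gamma[1/q]$ the topology with basis $q^r\Gamma$. It is complete, and $\partial(q^r\Gamma)\subset q^{r-1}\Gamma$.

\begin{lem}\label{l:flow}
Let $\cA$ be a differential $k[t]$-algebra with differential generators $g_1,\dots,g_p$, and let $w$ be a finite tuple of differential indeterminates. Let $\delta$ be a $k[t]\{w\}$-linear derivation of $\cA\{w\}$ that commutes with $\partial$, such that each $\delta g_i$ is a linear form in $w$ and its derivatives. For every $c\ge 0$ there is a number $c'$, independent of $B$ and $q$, with the following property.

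Let $x:\cA\to\Gamma[1/q]$ be a differential homomorphism with $x(g_i)\in q^{-c}\Gamma$. Extend it by giving $w$ values in $q^r\Gamma$, where $r>c'$. Then $x_w=\sum_j x\circ\delta^j/j!$ converges to a differential homomorphism $\cA\to\Gamma[1/q]$, and $x_w(g_i)-x(g_i)\in q^{r-c'}\Gamma$.
\end{lem}

\begin{proof}
Write each $\delta g_i$ as a sum of monomials having degree $\le d$ in the $g$'s and containing at most $d$ differentiations in total. Then $\delta^jg_i$ is a sum of monomials of degree $j$ in $w$ and degree $\le 1+jd$ in the $g$'s, with at most $jd$ differentiations. For $j\ge 1$ its value lies in $q^{j(r-c')}\Gamma$, where $c'=c+cd+d$. The remaining assertions follow from the Leibniz rule and the continuity of $\partial$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:direct}(i)}
Put $\cN=\cL(X)_\gamma$ and $\cO=\cO_{X,\gamma}$. Let $\cA_0$ be the image of $k[t]\{x\}$ in $\cO$. Both $\cA_0$ and $\cC$ are differentially finitely generated, so $\cA_0[1/Q]=\cC[1/h]$ for some $Q\in\cA_0$ and $h\in\cC$ not vanishing on $\gamma$. Call this ring $\cA$. We can arrange that $t$ divides $Q$ and that $\cA$ contains any given finite subset of $\cO$.

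For a test-ring $A$, an element of $A[[t]]$ with nonzero reduction is invertible in $A((t))$. Therefore $\cN(A)$ is the set of differential homomorphisms $\cA\to A((t))$ that lift $\gamma$ and send all $x_i$ to $A[[t]]$.

By normality, for some $J$ the elements $\nabla^jb_i$ with $j<J$ generate $\cO\otimes\cF$. Express each $\nabla^Jb_i$ through them, multiply the $i$th relation by an indeterminate $w_i$, add, and apply \eqref{e:parts}. We get a solution $(\xi(w),v(w))$ of \eqref{e:lin}, linear in $w$, with
\[
v(w)=w^{(J)}+\text{terms of lower order}.
\]
We may assume that its coefficients lie in $\cA$. It then defines a derivation $\delta$ of $\cA\{w\}$. Apply Lemma~\ref{l:flow} with the generators $x_i$ and $1/Q$, with $q=Q(x)$, and with $c=1$. For $r>c'$ we get a morphism
\[
\Phi(x,w)=x_{q^rw}\in\cN(A),\qquad x\in\cN(A),\ w\in m[[t]]^n,
\]
such that $\Phi(x,0)=x$. Let $T_0\subset T\cN$ be as in Lemma~\ref{l:split}.

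An element of $T\cN$ is a solution $(\xi,v)$ of \eqref{e:lin} over $K$. The map $T\cN\to K^n$, $(\xi,v)\mapsto v$, has finite-dimensional kernel. Its image lies in $t^{-r_1}k[[t]]^n$ for some $r_1$, because the $u_i$ belong to $\cA_0[1/Q]$. The image of $T_0$ is $v(Q(\gamma)^rk[[t]]^n)$.

Now for any connection on $K^\rho$, the image of any lattice contains a lattice. This is part of the formal index theorem \cite{Ma}; it follows by choosing a cyclic vector and using the indicial polynomial. Rewriting the operator $v$ as a first order system, we see that the image of $T_0$ contains $t^{r_2}k[[t]]^n$ for some $r_2$. So $T_0$ has finite codimension. It is infinite-dimensional if $n\ge 1$ and zero if $n=0$. It remains to apply Lemma~\ref{l:split}. \qed

\subsection{Proof of Theorem~\ref{t:direct}(ii)}
Let $S=\Spf R$ be a model, and let $\fm\subset R$ be the maximal ideal. The inclusion $S\to\cN$ is given by a solution $x$ with values in $\Gamma=R[[t]]$. \emph{We will approximate $x$ by a solution defined over a finitely generated subalgebra of $R$} and then apply Lemma~\ref{l:retract}.

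We use Popescu's theorem \cite[Tag 07GC]{St}: a regular homomorphism of Noetherian rings is a filtered colimit of smooth ones.

\subsubsection{The extended system}\label{sss:extended}
Complete $b_1,\dots,b_n$ to a set of generators $b_1,\dots,b_\rho$ of $\cF$. The control system $(V,a,b_1,\dots,b_\rho)$ has the same module $\cF$; let $\cC^+$ be its algebra. Trajectories of the original system are the trajectories of the extended one with $u_\nu=0$ for all $\nu>n$.

By normality, the elements $\nabla^jb_i$ with $i\le n$ generate $\cC^+[1/h^+]\otimes\cF$ for some $h^+\in\cC^+$ not vanishing on $\gamma$. For $\nu>n$ express $b_\nu$ through them, multiply by an indeterminate $w_\nu$, and apply \eqref{e:parts}. We obtain
\[
\nabla\xi(w)=\sum_{i\le n}v_i(w)b_i+\sum_{\nu>n}w_\nu b_\nu .
\]
This gives a derivation $\delta^+$ of $\cC^+[1/h^+]\{w\}$ as in Lemma~\ref{l:flow}, with $\delta^+u_\nu=w_\nu$ for $\nu>n$. Its flow adds $w_\nu$ to $u_\nu$ for $\nu>n$.

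\subsubsection{K\"ahler differentials}
Let $\Gamma_1$ be the localization of $\Gamma$ at the prime ideal $\fm\Gamma$. Its residue field is $K$, and $x$ is a trajectory with values in $\Gamma_1$. Let $z:k[V]\to\Gamma_1$ be its restriction. Below, $\Omega$ denotes ordinary K\"ahler differentials, with no continuity condition. The next lemma is the only place where we use that $\cG$ is algebraic.

\begin{lem}\label{l:kahler}
There are $\theta_1,\dots,\theta_\rho\in\Omega_{\Gamma_1/R}$ such that $\langle\theta_\nu,\partial\rangle=x(u_\nu)$ and
\begin{equation}\label{e:theta}
d(z(f))=z(af)\,dt+\sum_\nu z(b_\nu f)\,\theta_\nu\qquad\text{for all } f\in k[V].
\end{equation}
\end{lem}

\begin{proof}
It suffices to satisfy \eqref{e:theta}, since one can then add $(x(u_\nu)-\langle\theta_\nu,\partial\rangle)\,dt$ to $\theta_\nu$. So we must show that $dz\in\Omega_{\Gamma_1/R}\otimes\Theta_V$ has zero image in $\Omega_{\Gamma_1/R}\otimes(\Theta_V/\cG)$.

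Let $U,W$ be as in the definition of algebraicity; we may take them affine and connected. Lift $a,b_1,\dots,b_n$ to sections of $\Theta_{U/W}$. We get a control system on $U$. Its algebra $\tilde\cC=k[U]\otimes_{k[V]}\cC$ is smooth over $\cC$, and $k[W]$ consists of constants. Since $z_\gamma\in p_2(U)$, the algebra $K\otimes_\cC\tilde\cC$ is nonzero.

There is a differential field $K'\supset K$, whose field of constants $k'$ is finite over $k$, such that:
\begin{enumerate}
\item[(a)] $\gamma$ lifts to a trajectory $\tilde\cC\to K'$;
\item[(b)] the connection $\xi\mapsto\partial\xi-\xi\partial$ on $H=\Der_\cC(\tilde\cC,K')$ is trivial;
\item[(c)] $\partial:K'\to K'$ is surjective.
\end{enumerate}
Indeed, take a differential algebra that is finitely generated as an algebra over a differential field, divide by a maximal differential ideal, and pass to the fraction field. This enlarges the constants only by a finite extension \cite[Ch.~III, \S10]{Ko}. Applying it to $K\otimes_\cC\tilde\cC$ gives (a), and applying it to the ring of fundamental matrices of the connection gives (b). For (c), repeatedly adjoin primitives of elements that have none; this adds no constants. By (b) and (c), the connection is a surjective operator on $H$.

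Put $\Gamma_2=\varprojlim\,(R/\fm^j)\otimes_kK'$. We claim that $x$ lifts to a trajectory $\tilde\cC\to\Gamma_2$. Given a lift modulo $\fm^j$, smoothness lets us extend it to a $\cC$-algebra homomorphism $\psi$ modulo $\fm^{j+1}$. Then $\partial\psi-\psi\partial$ lies in $(\fm^j/\fm^{j+1})\otimes H$. By surjectivity, we can make it zero by changing $\psi$. This proves the claim.

The lifted trajectory sends $k[W]$ to the ring of constants of $\Gamma_2$, which is $R\otimes k'$. Its elements have zero differential in $\Omega_{\Gamma_2/R}$. So the differential of the lift lies in $\Omega_{\Gamma_2/R}\otimes\Theta_{U/W}$, and $dz$ has zero image in $\Omega_{\Gamma_2/R}\otimes(\Theta_V/\cG)$.

Finally, $\Gamma_1\to\Gamma_2$ is faithfully flat and regular, because $\Gamma_1$ is excellent and $K'/K$ is separable. By Popescu's theorem, $\Gamma_2\otimes\Omega_{\Gamma_1/R}\to\Omega_{\Gamma_2/R}$ is a filtered colimit of split injections. So the vanishing descends to $\Gamma_1$.
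\end{proof}

\subsubsection{Spreading out}
By Weierstrass preparation, $\Gamma_1$ is the union of the rings $\Gamma[1/q]$, where $q\in R[t]$ is monic and congruent to a positive power of $t$ modulo $\fm$. Choose $q$ so that $x$ maps $\cA$ and $\cC^+[1/h^+]$ to $\Lambda=\Gamma[1/q]$, and so that Lemma~\ref{l:kahler} holds over $\Lambda$.

The homomorphism $R[t]\to\Gamma$ is regular, since $R[t]$ is excellent. By Popescu's theorem and a limit argument, we can find:
\begin{itemize}
\item a finitely generated $k$-subalgebra $R_0\subset R$ with $q\in R_0[t]$;
\item a smooth $R_0[t]$-algebra $C$ and an $R_0[t]$-homomorphism $\sigma_0:C\to\Gamma$;
\item a $k[t]$-homomorphism $k[V]\to C[1/q]$ and forms $\theta_\nu\in\Omega_{C[1/q]/R_0}$ that satisfy \eqref{e:theta} and are carried by $\sigma_0$ to $z$ and the original forms.
\end{itemize}
Every $R_0[t]$-homomorphism $\sigma:C\to\Gamma$ now defines a trajectory $x^\sigma:\cC^+\to\Lambda$. On $k[V]$ it is induced by $\sigma$, and $x^\sigma(u_\nu)=\langle\theta_\nu,\partial\circ\sigma\rangle$. To see that this is a trajectory, pair \eqref{e:theta} with the derivation $\partial\circ\sigma$. It depends continuously on $\sigma$, and $x^{\sigma_0}=x$.

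\subsubsection{Approximation}
Every element of $\Lambda$ has a unique expansion $\sum_{j\gg-\infty}f_jq^j$ with $f_j\in R[t]$ and $\deg f_j<\deg q$. For a finitely generated subalgebra $R_1\supset R_0$ of $R$, let $\Gamma(R_1)\subset\Gamma$ consist of the elements with all $f_j\in R_1[t]$. This is the $q$-adic completion of $R_1[t]$. The subring $\Gamma(R_1)[1/q]$ of $\Lambda$ is closed and stable under $\partial$, and it meets $\Gamma$ in $\Gamma(R_1)$.

Let $\Lambda'$ be the union of the rings $\Gamma(R_1)[1/q]$. It is dense in $\Lambda$. An element of $\Lambda'$ invertible in $\Lambda$ is invertible in $\Lambda'$: multiply it by an approximate inverse and sum a geometric series.

Fix $r$. For large enough $R_1$, the reduction of $\sigma_0$ modulo $q^r\fm\Gamma$ takes values in the image of $\Gamma(R_1)$. Indeed, one may replace each $f_j$ with $j\ge r$ by its reduction in $k[t]$. The kernel of $\Gamma(R_1)\to\Gamma/q^r\fm\Gamma$ is contained in $q\Gamma(R_1)$, so $\Gamma(R_1)$ is complete with respect to it. Since $C$ is smooth, there is an $R_0[t]$-homomorphism
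\[
\sigma_r:C\to\Gamma(R_1),\qquad \sigma_r\equiv\sigma_0 \bmod q^r\fm\Gamma .
\]
The trajectories $x^{\sigma_r}$ take values in $\Lambda'$, reduce to $\gamma$ modulo $\fm$, and tend to $x$ as $r\to\infty$. For large $r$ they extend to $\cC^+[1/h^+]$, and their values on a fixed finite set of differential generators lie in $q^{-c}\Gamma$, with $c$ independent of $r$.

\subsubsection{End of the proof}
For $\nu>n$ put $w_\nu=-x^{\sigma_r}(u_\nu)$. These elements vanish modulo $\fm$ and tend to $0$. For large $r$, apply Lemma~\ref{l:flow} to $\delta^+$, $x^{\sigma_r}$ and $w$. By \S\ref{sss:extended} the result $x_r$ is a trajectory of the \emph{original} system. It reduces to $\gamma$ and tends to $x$. It takes values in $\Lambda'$, since each $\Gamma(R_1)[1/q]$ is closed.

For large $r$ the trajectory $x_r$ extends to $\cA=\cC[1/h]$ and sends the unknowns $x_i$ to $\Gamma$. So it is a solution of $X$ with values in $\Gamma(R_2)$ for some finitely generated $R_2$. Put $Y=\Spec R_2$, and let $y$ be the point $\fm\cap R_2$. The inclusion $\Gamma(R_2)\to\Gamma$ factors through $\hat\cO_{Y,y}[[t]]$. Hence $x_r$ defines morphisms $S\to Y_y\to\cN$.

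The differential of the projection $\cN\to S$ kills all tangent vectors divisible by a high enough power of $t$. Since $x_r\to x$, the composition $S\to Y_y\to\cN\to S$ is the identity on $TS$ for large $r$. By Lemma~\ref{l:retract}, $S$ is algebraic. \qed

\section{Proof of Theorem~\ref{t:converse}}\label{s:converse}
\subsection{The modification}\label{ss:modification}
Let $V_0\subset V$ be the fiber $t=0$; it is smooth. By Taylor's formula, a trajectory with values in $A[[t]]$ is the same as an initial point $z(0)\in V_0(A)$ together with controls $u\in A[[t]]^n$. So $\cL(X)_\gamma$ is a disk.

Choose generators $f_1,\dots,f_p$ of the $k$-algebra $k[V]$. Adding constants to them, we may assume that the numbers $0,1,-1,f_1(\gamma(0)),\dots,f_p(\gamma(0))$ are distinct. Put
\[
g_z(\xi,\eta)=\xi(\xi-\eta)(\xi+\eta)\prod_i(\xi-f_i(z)\eta).
\]
Define $X'$ by adjoining to $X$ the unknowns $y,\xi_1,\eta_1,\xi_2,\eta_2,\zeta_1,\zeta_2$ and the equations
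\[
t\zeta_1=g_z(\xi_1,\eta_1),\qquad y\zeta_2=g_z(\xi_2,\eta_2).
\]
Define $\gamma'$ by setting $y=t$ and the other new unknowns equal to $0$. In the local ring one can eliminate $\zeta_1$ and $\zeta_2$, so $(X',\gamma')$ is a modification of $(X,\gamma)$.

We compute $\cN'=\cL(X')_{\gamma'}$ as in the hypersurface example of \cite[\S2]{Dr}. Write $y=(t-\alpha)\cdot(\text{unit})$, divide $\xi_1,\eta_1$ by $t$ with remainder, and divide $\xi_2,\eta_2$ by $t-\alpha$ with remainder. Denote the remainders by the same letters. Let $\cM$ be the disk parametrizing the trajectory $(z,u)$, the point $\alpha$, the unit, and the four quotients. Then $\cN'\subset\cM\times D^4$ is given by
\begin{equation}\label{e:gadget}
g_{z(0)}(\xi_1,\eta_1)=0,\qquad g_{z(\alpha)}(\xi_2,\eta_2)=0 .
\end{equation}
Consider the \emph{endpoint map} $\phi=(z(0),z(\alpha)):\cM\to V_0\times V$. Each of its two components is a submersion at the origin.

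\begin{lem}\label{l:endpoint}
If $\cN'$ has a model, then $\cM\simeq S_0\times D^\infty$, where $S_0$ is a finite-dimensional disk and $\phi$ factors through $S_0$. If the model is algebraic, then $S_0$ can be chosen to be the formal neighborhood of a point on a smooth variety $Y_0$, with $\phi$ induced by a morphism $Y_0\to V_0\times V$.
\end{lem}

\begin{proof}
Let $\cN_{ij}\subset\cN'$ be the disk on which the $i$th linear factor of the first equation in \eqref{e:gadget} and the $j$th linear factor of the second one vanish. By Weierstrass division, $\cO(\cN')$ is a free module over the domain $\cO(\cM)[[\eta_1,\eta_2]]$, with a basis of monomials in $\xi_1,\xi_2$. By Vandermonde's formula it embeds in $\prod\cO(\cN_{ij})$. So it is reduced, and its minimal primes define the germs $\cN_{ij}$.

Let $\cN'\simeq S\times D^\infty$. Then $S$ is reduced; let $S_\lambda$ be its irreducible components. The rings $\cO(S_\lambda\times D^\infty)$ are domains. The corresponding prime ideals of $\cO(S\times D^\infty)$ have zero intersection, and none contains another, so they are the minimal primes. Therefore $\cN_{ij}=S_{ij}\times D^\infty$ for components $S_{ij}$ of $S$. It follows that $\cM=\bigcap\cN_{ij}=S_0\times D^\infty$, where $S_0=\bigcap S_{ij}$. Being a retract of a disk, $S_0$ is formally smooth.

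For $P\in\cM(A)$, let $T_P$ denote the module of lifts of $P$ to $A[\epsilon]$. Then $T_P\cN'/T_P\cM=A^2\oplus A^2$. The submodule $T_P\cN_{ij}/T_P\cM$ is the direct sum of the $i$th line $g_{z(0)}=0$ and the $j$th line $g_{z(\alpha)}=0$. This configuration determines the cross-ratios of the lines, and so the values $f_i(z(0))$ and $f_i(z(\alpha))$. On the other hand, it depends only on the image of $P$ in $S_0$. So $\phi$ factors through $S_0$.

Suppose that $S=Y_y$. The completion of an excellent henselian local domain is a domain. So after replacing $Y$ by an \'etale neighborhood of $y$, we may assume that each $S_{ij}$ comes from a closed subscheme $Y_{ij}$. Then $Y_0=\bigcap Y_{ij}$ is smooth at $y$, and the conormal sheaves of $Y_0$ in $Y$ and in $Y_{ij}$ are locally free near $y$. Hence the cross-ratios are regular functions near $y$ on $Y_0$.
\end{proof}

\subsection{Generic trajectories are normal}
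\begin{lem}\label{l:generic}
A trajectory with values in a field $F$ is normal if the elements $u_i^{(j)}\in F$ are algebraically independent over $k$.
\end{lem}

\begin{proof}
We may assume that $F$ is generated by the image of $\cC$. Let $L\subset F$ be the subfield generated by $k[V]$. The transcendence degree of $L(u,\dots,u^{(j)})$ over $k(u,\dots,u^{(j)})$ is finite and non-increasing in $j$, so it is constant for $j\ge j_0$. Then the $u_i^{(j)}$ with $j>j_0$ are algebraically independent over $L(u,\dots,u^{(j_0)})$. So for $j>j_0$ the derivations $\partial_{ij}=\partial/\partial u_i^{(j)}$ of $\cC$ induce derivations of $F$.

Let $\cK\subset\cC\otimes\cF$ be the preimage of the $F$-span of all $\nabla^jb_i$. It is a $\cC$-submodule stable under $\nabla$. It is also stable under $\partial_{ij}$ for large $j$, because these operators kill a finite spanning set. On $\cC\otimes\cF=\cF[u_i^{(j)}]$ we have
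\[
\nabla=\ad a+\sum u_i\ad b_i+\sum u_i^{(j+1)}\partial_{ij}.
\]
Therefore $[\partial_{ij},\nabla]=\partial_{i,j-1}$ for $j\ge 1$, and $[\partial_{i0},\nabla]=\ad b_i$. So $\cK$ is stable under all $\partial_{ij}$ and all $\ad b_i$, hence under $\ad a$. Since $\cK$ contains the $b_i$, it contains $\cF$.
\end{proof}

\subsection{The differential of the endpoint map}
Let $B$ be a power series ring over $k$ in finitely many variables. A point $P\in\cM(B)$ gives a trajectory $(z,u)$ with values in $B[[t]]$ and an element $\alpha$ of the maximal ideal of $B$. Put $\cF_P=z(\alpha)^*\cF$.

The finitely generated $B[[t]]$-module $z^*\cF$ has a connection. So it equals $M[[t]]$, where $M$ is the $B$-module of horizontal sections, and $\cF_P=M$. Let $\beta_i(t)\in M[[t]]$ correspond to $b_i$. Let $\cE_P\subset\cF_P$ be the submodule generated by the moments $\int_0^\alpha t^j\beta_i(t)\,dt$, $j\ge 0$. Put $\cQ_P=\cF_P/\cE_P$. The formation of $\cQ_P$ commutes with base change.

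\begin{lem}\label{l:moments}
Suppose that $\alpha\ne 0$. Then $\cQ_P$ is a torsion module if and only if the trajectory is normal over $\Frac(B[[t]])$.
\end{lem}

\begin{proof}
The span of the derivatives of the $\beta_i$ is stable under $\partial$, so it is defined over the field of constants $\Frac B$. Hence the trajectory fails to be normal if and only if some nonzero functional $\lambda:M\to B$ kills all $\beta_i$. The module $\cQ_P$ fails to be torsion if and only if some nonzero $\lambda$ kills all the moments.

So it suffices to show that a nonzero series $f=\sum f_it^i\in B[[t]]$ has a nonzero moment. Otherwise $\sum_if_i\alpha^i/(i+j+1)=0$ for all $j\ge 0$. The same relations then hold for the initial forms of the finitely many terms $f_i\alpha^i$ of lowest order. This is impossible, because Cauchy determinants do not vanish.
\end{proof}

Suppose now that $z(\alpha):\Spec B\to V$ is flat, so that $\cF_P\subset z(\alpha)^*\Theta_V$. Solving \eqref{e:lin} with the initial condition $\xi(0)=0$, and also varying $\alpha$, we find
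\begin{equation}\label{e:dphi}
\{\xi\mid(0,\xi)\in\im d\phi_P\}=\cE_P\oplus B\cdot\Big(a+\sum u_i(\alpha)b_i\Big).
\end{equation}
In particular, $\cE_P$ is the part of the left-hand side that annihilates $t$.

Assume that $\cN'$ has a model, and write $\cM=S_0\times D^\infty$ as in Lemma~\ref{l:endpoint}. Let $\cQ$ be the $\cO(S_0)$-module attached to the point $(\mathrm{id},0)\in\cM(\cO(S_0))$.

\begin{lem}\label{l:pullback}
For every point $P=(\bar P,y)\in S_0(B)\times D^\infty(B)$ one has $\cQ_P\simeq\bar P^*\cQ$.
\end{lem}

\begin{proof}
By base change, it suffices to compare the points $(\mathrm{pr},y)$ and $(\mathrm{pr},0)$ with values in $\cO(S_0)\hat\otimes B$. For both of them $z(\alpha)$ is the same morphism to $V$. It is flat because $S_0\to V$ is a submersion. The image of $d\phi$ is also the same, since $\phi$ factors through $S_0$. Now use \eqref{e:dphi}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:converse}(i)}
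Restrict the universal trajectory to $0\times D^\infty\subset\cM$, with coordinates $y_1,y_2,\dots$. The closed span of the vectors $\partial u/\partial y_c|_{y=0}$ has finite codimension in $k[[t]]^n$, so it contains $t^rk[[t]]^n$ for some $r$. No nonzero linear differential operator over $K$ kills this subspace. Hence the rows of the Jacobian matrix $(\partial u_i^{(j)}/\partial y_c)$, indexed by $(i,j)$, are linearly independent. So the elements $u_i^{(j)}$ of the domain $\cO(D^\infty)[[t]]$ are algebraically independent.

By Lemma~\ref{l:generic}, this trajectory is normal. Since normality is an open condition, there is an element $h\in\cC$, nonzero on this trajectory, such that every trajectory with $h\ne 0$ is normal. The element $h$ remains nonzero on $0\times D^c$ for some finite $c$.

Let $P_0=(\bar P,y^0)\in\cM(k[[s]])$ be the point with trajectory $\gamma$, with $\alpha=s$, and with the remaining coordinates constant. Put $B=k[[s,y_1,\dots,y_c]]$ and
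\[
P=\big(\bar P,\ y^0+(y_1,\dots,y_c,0,0,\dots)\big)\in\cM(B).
\]
The trajectory of $P$ is normal, because $h\ne 0$ already for $s=0$. The coordinate $\alpha=t(z(\alpha))$ factors through $S_0$, so it still equals $s$.

By Lemma~\ref{l:moments}, $\cQ_P$ is torsion. By Lemma~\ref{l:pullback}, $\cQ_P\simeq B\otimes_{k[[s]]}\cQ_{P_0}$. So $\cQ_{P_0}=\bar P^*\cQ$ is torsion, and $\gamma$ is normal by Lemma~\ref{l:moments}. \qed

\subsection{Proof of Theorem~\ref{t:converse}(ii)}
Let $\phi=(p_1,p_2):Y_0\to V_0\times V$ be as in Lemma~\ref{l:endpoint}. After shrinking $Y_0$, we may assume that $p_1$ and $p_2$ are smooth. By \eqref{e:dphi}, over the completed local ring $\cO(S_0)$ the module $dp_2(\Theta_{Y_0/V_0})$ is contained in $p_2^*\cG$, with quotient $\cQ$. Shrinking again, we get this inclusion on all of $Y_0$.

Let $U\subset Y_0$ be the open set where the inclusion is an equality. We have seen that $\bar P^*\cQ$ is torsion, so $\bar P$ maps the generic point of $\Spec k[[s]]$ into $U$. The composition $p_2\circ\bar P$ is the curve $\gamma$, with $s$ in place of $t$. Hence $z_\gamma\in p_2(U)$. \qed

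\section{Proof of Theorem~\ref{t:arcs}}\label{s:arcs}
\subsection{The upper bounds}\label{ss:upper}
We may assume that $X\subset\BA^{n+l}$. Choose functions $f=(f_1,\dots,f_l)$ vanishing on $X$, and split the coordinates as $(x,y)\in\BA^n\times\BA^l$, so that $Q=\det(\partial f/\partial y)$ has order $e$ along $\gamma$. All $l\times l$ minors of $df$ have order $\ge e$. The scheme $f=0$ coincides with $X$ near the generic point of $\gamma$, and $A[[t]]\subset A((t))$. So it has the same germ $\cN=\cL(X)_\gamma$.

By Cramer's rule, the $x$-component identifies $T=T\cN$ with $k[[t]]^n$. The cokernel of $df:k[[t]]^{n+l}\to k[[t]]^l$ has dimension $e$. By the implicit function theorem, $\cN$ is defined by $e$ equations in $\hat T$.

Let $J\subset k[x,y]$ be the ideal of $l\times l$ minors of $df$. Let $\hat C$ be the adjugate of the matrix $\partial f/\partial y$. For indeterminates $\xi=(\xi_1,\dots,\xi_n)$ put
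\[
v_1=\Big(Q\xi,\ -\hat C\,\frac{\partial f}{\partial x}\,\xi\Big).
\]
Its coefficients lie in $J$, and $df(v_1)=0$. We construct vectors $v_j$, homogeneous of degree $j$ in $\xi$ and with coefficients in $J$, such that
\[
f\big((x,y)+v_1+\dots+v_j\big)\equiv f(x,y)\mod(\xi)^{j+1}.
\]
Given $v_1,\dots,v_j$, the error of degree $j+1$ has coefficients in $J^2$. The ideal $J$ annihilates the cokernel of $df$. So the error equals $-df(v_{j+1})$ for some $v_{j+1}$ with coefficients in $J$, as required.

For $P\in\cN(A)$, $\xi\in m[[t]]^n$ and $s\in m$, let $\Phi(P,\xi,s)$ be the arc obtained from $P+\sum_jv_j(P,\xi)$ by the substitution $t\mapsto t+s$. The sum is finite because $m$ is nilpotent. In the notation of Lemma~\ref{l:split},
\[
T_0=t^eT+k\cdot\frac{d\gamma}{dt}.
\]
The subspace $t^eT$ has codimension $ne$. If $e\ne 0$ in $k$, then $dQ(d\gamma/dt)$ has order exactly $e-1$, so $d\gamma/dt\notin t^eT$. Thus $T_0$ has codimension at most $d(n,e)$.

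Take for $\pi$ a linear projection $\hat T\to\hat T_0$. By Lemma~\ref{l:split}, $\cN\simeq S\times D^\infty$, where $S$ is defined by $e$ equations in a disk of dimension at most $d(n,e)$. By the theorem of \cite{Dr}, $\cN$ has an algebraic model. So $S$ is algebraic by Lemma~\ref{l:retract}. \qed

\subsection{Optimality}
Define a form $g$ in $n-1$ variables by
\[
g=\begin{cases}
x_1\cdots x_{n-1}&\text{if } n\ge 3,\\
x_1^2&\text{if } n=2 \text{ and } \operatorname{char}k\ne 2,\\
x_1^3&\text{if } n=2 \text{ and } \operatorname{char}k=2.
\end{cases}
\]
Let $\nu=\deg g$. Let $X$ be the hypersurface $yz=g(x)$, and let $\gamma$ be the arc $x=y=0$, $z=t^e$. The Jacobian ideal has order $e$ along $\gamma$.

By Weierstrass division, $\cL(X)_\gamma\simeq Z\times D^\infty$. Here $Z(A)$ consists of the pairs $(q,x)$ deforming $(t^e,0)$, where $q\in A[t]$ is monic of degree $e$ and $x\in(A[t]/(q))^{n-1}$ satisfies $g(x)=0$. Thus $Z\subset D^{ne}$ is given by $e$ equations $G=(G_1,\dots,G_e)$, homogeneous of degree $\nu\ge 2$ in the coefficients of $x$. For $q=t^e$ these forms are linearly independent, because the differential of $G$ at $x=(1,\dots,1)$ is surjective.

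So the kernel of $\Sym(\fm/\fm^2)\to\gr\cO(Z)$ starts in degree $\nu$, where it has dimension $e$. This property is not affected by adding or removing a disk factor. Hence every model of $\cL(X)_\gamma$ needs at least $e$ equations.

Let $S$ be any model. The translations of the factor $D^\infty$ in $S\times D^\infty$ can be restricted to $Z\times 0$ and projected to $Z$. This gives vector fields on $Z$ whose values at the origin form a subspace of codimension at most $\dim TS$ in $TZ=k^{ne}$. So the inequality $\dim TS\ge d(n,e)$, and with it Theorem~\ref{t:arcs}(ii), follows from the next lemma.

\begin{lem}
Let $(\eta,\xi)$ be the value at the origin of a vector field on $Z$, where $\eta$ is the variation of $q$ and $\xi$ is that of $x$. Then $\xi=0$ and $\eta\in k\cdot e\,t^{e-1}$.
\end{lem}

\begin{proof}
Lift the vector field to $D^{ne}$ and decompose it by degree in $x$. Each component preserves the ideal $(G)$. Put $B=k[t]/(t^e)$.

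The component of degree $-1$ kills $G$. So $\sum\xi_i\,\partial g/\partial x_i=0$ as a polynomial with coefficients in $B$. The partial derivatives of $g$ are linearly independent, so $\xi=0$.

Put $B_\epsilon=k[\epsilon][t]/(t^e+\epsilon\eta)$, where $\epsilon^2=0$. The component of degree $0$ gives $k[\epsilon]$-linear isomorphisms $\varphi:B[\epsilon]^{n-1}\to B_\epsilon^{n-1}$ and $\psi:B[\epsilon]\to B_\epsilon$. Both are the identity modulo $\epsilon$, and
\begin{equation}\label{e:equiv}
g(\varphi x)=\psi(g(x))
\end{equation}
as polynomial maps.

In the first two cases of the definition of $g$, its full polarization $\beta$ is a multilinear form that takes the value $1$. Put $\tau=\psi\circ t\circ\psi^{-1}$. By \eqref{e:equiv},
\[
\tau\big(\beta(y_1,\dots,y_\nu)\big)=\beta(\varphi t\varphi^{-1}y_1,\,y_2,\dots,y_\nu).
\]
The right-hand side is $B_\epsilon$-linear in $y_2$, so $\tau$ is $B_\epsilon$-linear. Thus $\tau$ is multiplication by an element $t+\epsilon h$. Since $\tau^e=0$, we get $\epsilon(e\,t^{e-1}h-\eta)=0$ in $B_\epsilon$, as required.

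In the third case we may assume that $e\ge 2$. Differentiating \eqref{e:equiv} gives $(\varphi x)^2\varphi(y)=\psi(x^2y)$. In characteristic $2$ we have $\varphi(1)^2=1$ and $\varphi(t)^2=t^2$. Taking $x=1$ and then $x=t$, we see that $\varphi=\psi$ and that $\psi$ commutes with multiplication by $t^2$. Hence $t^{2\lceil e/2\rceil}=0$ in $B_\epsilon$. For even $e$ this means $\eta=0$, and for odd $e$ it means $\eta\in k\,t^{e-1}$.
\end{proof}

\begin{thebibliography}{CFD}
\bibitem[AS]{AS} I.~Androulidakis and G.~Skandalis, \emph{The holonomy groupoid of a singular foliation}, J. Reine Angew. Math. \textbf{626} (2009), 1--37.
\bibitem[BS1]{BS1} D.~Bourqui and J.~Sebag, \emph{Deformations of differential arcs}, Bull. Aust. Math. Soc. \textbf{94} (2016).
\bibitem[BS2]{BS2} D.~Bourqui and J.~Sebag, \emph{The Drinfeld--Grinberg--Kazhdan theorem for formal schemes and singularity theory}, Confluentes Math. \textbf{9} (2017), 29--64.
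\bibitem[BS3]{BS3} D.~Bourqui and J.~Sebag, \emph{Cancellation and regular derivations}, J. Algebra Appl. \textbf{18} (2019).
\bibitem[BH]{BH} C.~Bruschek and H.~Hauser, \emph{Arcs, cords, and felts -- six instances of the linearization principle}, Amer. J. Math. \textbf{132} (2010); arXiv:1006.5295.
\bibitem[Ch]{Ch} C.~Chiu, \emph{The Drinfeld--Grinberg--Kazhdan theorem and embedding codimension of the arc space}, arXiv:2504.05073.
\bibitem[CFD]{CFD} C.~Chiu, T.~de Fernex and R.~Docampo, \emph{Embedding codimension of the space of arcs}, Forum Math. Pi \textbf{10} (2022); arXiv:2001.08377.
\bibitem[CH]{CH} C.~Chiu and H.~Hauser, \emph{Isosingular loci of algebraic varieties}, J. Pure Appl. Algebra \textbf{226} (2022).
\bibitem[CJ]{CJ} B.~Conrad and A.~J.~de Jong, \emph{Approximation of versal deformations}, J. Algebra \textbf{255} (2002), 489--515.
\bibitem[Co]{Co} J.-M.~Coron, \emph{Linearized control systems and applications to smooth stabilization}, SIAM J. Control Optim. \textbf{32} (1994), 358--386.
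\bibitem[Dr]{Dr} V.~Drinfeld, \emph{The Grinberg--Kazhdan formal arc theorem and the Newton groupoids}, arXiv:1801.01046.
\bibitem[GK]{GK} M.~Grinberg and D.~Kazhdan, \emph{Versal deformations of formal arcs}, Geom. Funct. Anal. \textbf{10} (2000), 543--555.
\bibitem[Gr]{Gr} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.
\bibitem[Ha]{Ha} M.~Haiech, \emph{Deformations of solutions of algebraic differential equations}, Ann. Inst. Fourier \textbf{74} (2024), 2187--2229.
\bibitem[Ko]{Ko} E.~R.~Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.
\bibitem[Ma]{Ma} B.~Malgrange, \emph{Sur les points singuliers des \'equations diff\'erentielles}, Enseign. Math. \textbf{20} (1974), 147--176.
\bibitem[NM]{NM} L.~Narv\'aez Macarro, \emph{On the modules of $m$-integrable derivations in non-zero characteristic}, arXiv:1106.1391.
\bibitem[So]{So} E.~D.~Sontag, \emph{Universal nonsingular controls}, Systems Control Lett. \textbf{19} (1992), 221--224.
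\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem[To]{To} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.
\bibitem[Wh]{Wh} H.~Whitney, \emph{Local properties of analytic varieties}, in: Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 205--244.
\end{thebibliography}

\end{document}
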